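\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm,mathtools,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\mt}{\widetilde{m}}
\newcommand{\rh}{\widehat{\rho}}
\newcommand{\Fh}{\widehat{F}}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mH}{\mathbf{H}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\mM}{\mathbf{M}}
\newcommand{\mR}{\mathbf{R}}
\newcommand{\mU}{\mathbf{U}}
\newcommand{\mW}{\mathbf{W}}
\newcommand{\va}{\bm{a}}
\newcommand{\vg}{\bm{g}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vx}{\bm{x}}
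\newcommand{\vy}{\bm{y}}
\newcommand{\vz}{\bm{z}}
\newcommand{\vth}{\bm{\theta}}
\newcommand{\vxi}{\bm{\xi}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Soft Thresholding, Relative Entropy, and a Short Proof\\ of Block Lewis Weight Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Let the rows of $\mA\in\R^{k\times n}$ be split into groups $S_1,\dots,S_m$. Manoj and Ovsiankin showed, in three ranges of the exponents, that $\sum_i\norm{\mA_{S_i}\vx}_{p_i}^p$ is preserved within $1\pm\eps$ for every $\vx$ by a random sample of $O_{p,p_i}(\eps^{-2}n^{\max(1,p/2)}(\log n)^2\log(n/\eps))$ reweighted groups. We give a short, self-contained proof. One argument covers all $p>0$ and all $p_i\ge\min(p,2)$, and for $p<2$ it lowers the sample size to $O_{p,p_i}(\eps^{-2}n\log n)$.

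The proof uses no covering numbers, no symmetrization, and no concentration theorem for Gaussian vectors or random matrices. We approximate $\vx$ at each scale by adding Gaussian noise and soft thresholding. The inequalities of Markov and Jensen then bound the sampling error, for all $\vx$ at once, by geometric series.
\end{abstract}

\tableofcontents

\section{Introduction}

An objective with many terms can often be replaced by a small reweighted sample of them. The difficulty is to show that one sample is accurate on every input. We study this question for \textit{block norm objectives}. The data is a tuple $\cG=(\mA,S_1,\dots,S_m,p_1,\dots,p_m)$, where $\mA\in\R^{k\times n}$ has rows $\va_1,\dots,\va_k$, the groups $S_i$ partition $[k]$, and $p_i\in(0,\infty]$. Writing $\mA_{S_i}$ for the rows in the $i$th group, the objective with outer exponent $p$ is
\[
  \norm{\mA\vx}_{\cG_p}^p\coloneqq\sum_{i=1}^m\norm{\mA_{S_i}\vx}_{p_i}^p .
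\]
Examples include $\ell_p$ norms, sums of Euclidean norms, and hypergraph energies. Manoj and Ovsiankin \cite{MO25} formulated the sampling task as follows.

\begin{problem}[Block norm sampling]\label{prob}
Find a distribution $\rho$ on $[m]$ and a small $\mt$ such that a multiset $\cM$ of $\mt$ independent draws from $\rho$ satisfies, with probability at least $1-\delta$,
\begin{equation}\label{eq:goal}
  (1-\eps)\norm{\mA\vx}_{\cG_p}^p\le\frac1{\mt}\sum_{i\in\cM}\frac{\norm{\mA_{S_i}\vx}_{p_i}^p}{\rho_i}\le(1+\eps)\norm{\mA\vx}_{\cG_p}^p
  \qquad\text{for all }\vx\in\R^n .
\end{equation}
\end{problem}

As in \cite{MO25}, the exponent $p$ is regarded as fixed. Implied constants may depend on $p$, and they depend on nothing else. We always take $0<\eps\le1$ and $0<\delta\le1/2$, and we put
\[
  P\coloneqq\max\Bigl(1,\max_{i\in[m]}\min(p_i,\log\abs{S_i})\Bigr).
\]

\subsection{Our results}

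Our purpose is to give a simpler proof of the main theorem of \cite{MO25}.

\begin{theorem}[Block Lewis weight sampling {\cite[Theorem 1]{MO25}}]\label{thm:MO}
Let $n\ge2$, and assume one of the following:
\begin{itemize}
  \item $1\le p<\infty$ and $p_1,\dots,p_m\ge2$;
  \item $1/\log n\le p_1=\dots=p_m=p<\infty$;
  \item $p_1=\dots=p_m=2$ and $1/\log n\le p<\infty$.
\end{itemize}
Then some distribution $\rho$ solves Problem~\ref{prob} for every
\[
  \mt\ge C_p\log(1/\delta)\,\eps^{-2}(\log n)^2\log(n/\eps)\,P\,n^{\max(1,p/2)} .
\]
\end{theorem}

We deduce Theorem~\ref{thm:MO} in Section~\ref{sec:app} from the following statement, which is what the argument naturally gives.

\begin{theorem}[General sampling bound]\label{thm:main}
Let $0<p<\infty$ and $\min(p,2)\le p_i\le\infty$ for all $i$. Put
\[
  q\coloneqq\min\Bigl(p,\;2-\frac1{\log(2n)}\Bigr),\qquad \kappa\coloneqq\frac1{2-q}.
\]
Then some distribution $\rho$, depending only on $\cG$ and $p$, solves Problem~\ref{prob} for every
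\[
  \mt\ge C_p\,\eps^{-2}\,n^{\max(1,p/2)}\,\kappa\bigl(\kappa P\log(2n)+\log(1/\delta)\bigr).
\]
\end{theorem}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:conc}. The distribution $\rho$ is given by the block Lewis weights. We do not revisit the algorithms of \cite{MO25} for computing them.

We always have $\kappa\le\log(2n)$. For $p<2$ we also have $\kappa\le1/(2-p)$, so
\[
  O\bigl(\eps^{-2}n\,(P\log(2n)+\log(1/\delta))\bigr)
\]
samples suffice. For bounded $P$, this dependence on $n$ is optimal for independent sampling. Indeed, if $\mA=\mI_n$ and the groups are singletons, then every group must be drawn, which takes $\Omega(n\log n)$ draws.

\paragraph{Outline.} The remainder of this section fixes notation, sketches the proof, and compares it with earlier work. Section~\ref{sec:prelim} proves two elementary inequalities. Section~\ref{sec:entropy} constructs $\rho$ and our random approximations to $\vx$, and bounds their relative entropy. Section~\ref{sec:conc} bounds their second moments and proves Theorem~\ref{thm:main}. Section~\ref{sec:app} recovers Theorem~\ref{thm:MO}. The proofs do not rely on any of the cited papers.

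\subsection{Notation and definitions}

\paragraph{General notation.} We write $\log$ for the binary logarithm, $\ln$ for the natural one, and $v_+$ for $\max(v,0)$. The relation $a\lesssim b$ means $a\le C_pb$. For probability densities $Q$ and $\pi$, the relative entropy is $\KL(Q\,\|\,\pi)\coloneqq\E_Q\ln(Q/\pi)$. We let $\rh_i$ be the fraction of the $\mt$ draws that equal $i$.

\paragraph{Parameters.} Our scales are $\tau_t\coloneqq2^{-t}$ for integers $t\ge0$. With $q$ and $\kappa$ as in Theorem~\ref{thm:main}, set $s\coloneqq\min(p,1)$ and $D\coloneqq n^{p/q}$. Then
\begin{equation}\label{eq:params}
  s\le q\le\min(p,p_1,\dots,p_m),\qquad \kappa\ge\tfrac12,\qquad 0<\frac1{2s-q}\lesssim\kappa,\qquad n\le D\lesssim n^{\max(1,p/2)} .
\end{equation}
For the third relation, note that $2s-q$ is $p$ if $p\le1$ and is $1/\kappa$ otherwise. For the fourth, either $q=p$, or else $q\ge1$ and $p/q-p/2=p(2-q)/(2q)\le p/\log(2n)$.

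\subsection{Technical overview}

\subsubsection{Concentration}

A union bound controls the sampling error on a finite set of points, at the price of the logarithm of its size. Jensen's inequality gives a substitute that needs no finite set. Once we fix a reference density $\pi$, we can control the error \textit{averaged over $Q$}, for all densities $Q$ at once, at the price $\KL(Q\,\|\,\pi)$ (Lemma~\ref{lem:pac}). We may therefore approximate $\vx$ by random points, and we simply take $\vy_t=\vx+{}$Gaussian noise, with noise a little smaller than $\tau_t$.

\subsubsection{The change of measure and thresholding}

After a change of measure, the rows are unit vectors $\vu_j$ with $\sum_jw_j\vu_j\vu_j^\top=\mI_n$, and the objective is a function of the numbers $z_j=\ip{\vu_j,\vx}$. We estimate $z_j$ by shrinking $\ip{\vu_j,\vy_t}$ toward zero by $\tau_t$. Up to a negligible term, the resulting estimate $\theta_j^t$ satisfies
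\[
  \abs{\theta^t_j-z_j}\lesssim\min(\abs{z_j},\tau_t).
\]
We use this inequality twice. First, it bounds how much each group's value changes from one scale to the next. Second, it shows that $\sum_jw_j\theta_j^t\vu_j$ is close to $\vx$. The reference density can then use this vector to predict $\vy_{t+1}$ without knowing $\vx$, and this keeps the relative entropy small. In both uses, the sum over scales is geometric for each individual row or group.

\subsection{Prior results, related works, and connections}

\paragraph{The earlier proof.} The only previous proof of Theorem~\ref{thm:MO} that we know is that of \cite{MO25}, which also appears in \cite[Chapter 4]{Ovs26}. It extends the method of Bourgain, Lindenstrauss, and Milman \cite{BLM89}. After symmetrization, it applies Dudley's bound and a tail estimate from \cite{JLLS23}. The required covering numbers come from the dual Sudakov inequality, Gaussian concentration, a volume bound, and, for $p<2$, a packing argument with two rounds of norm interpolation. The regimes $p\ge2$, $p<2\le p_i$, and $p_i=p<2$ are treated separately. We keep the change of measure and the idea of telescoping over scales. All the other steps are replaced by Lemmas~\ref{lem:pac}, \ref{lem:thr}, \ref{lem:kl}, and~\ref{lem:var}, each a direct calculation valid in every regime.

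\paragraph{Sparsifying sums of norms.} Block Lewis weights were introduced by Jambulapati, Lee, Liu, and Sidford \cite{JLLS23}, following \cite{Lew78,SZ01}. Lemma~\ref{lem:lewis} is this determinant maximization, written so that it applies to all exponents. In \cite{JLLS24}, the same authors avoid interpolation for scalar losses by refining a cover one scale at a time. Our use of one scale to predict the next is an analogue of that idea, though their route still passes through dual Sudakov and Dudley. For $p=2$, finer chaining arguments give fewer logarithms than Theorem~\ref{thm:main} \cite{Lee23,JLLS23}.

\paragraph{Groups of size one.} For singleton groups and $0<p<2$, Dai and Kosov \cite{DK26} recently proved that $O(\eps^{-2}n\log n)$ samples suffice, which answered a question of Talagrand \cite{Tal95}. They lift the problem to spaces of polynomials and combine the Lieb--Tropp inequality with a trace estimate. Their constant is uniform over $1\le p\le2$, which ours is not. They anticipate improved bounds for sums of powers of Euclidean norms, and the case $p_i=2$ of Theorem~\ref{thm:main} gives such a bound for each $p<2$. If one gives up independent sampling, then $O(\eps^{-2}n)$ rows suffice for singleton groups and $p\le2$ \cite{RR26,SZ26}.

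\paragraph{Relative entropy and thresholding.} Lemma~\ref{lem:pac} is a standard type of PAC-Bayesian inequality, and the exponential moment behind it is of the kind used in \cite{BT08,Cat12}. Such inequalities were combined with Gaussian smoothing to study random quadratic forms in \cite{AC11,Oli13}. They were combined with chaining by Audibert and Bousquet \cite{AB07}; see \cite{AAV18,ZTL22} for information-theoretic versions, the latter with randomized chains. The error bound for soft thresholding is a form of the oracle inequality of Donoho and Johnstone \cite{DJ94}. What we add is the observation that, in Lewis coordinates, one thresholded estimate supplies both the chain and the reference density.

\paragraph{Summary.} The table lists sample sizes for constant $\delta$, omitting the factor $C_p\eps^{-2}$.
\begin{center}
\begin{tabular}{llll}
\hline
\textbf{Block size} & \textbf{Exponents} & \textbf{Samples} & \\
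\hline
$1$ & $0<p\le2$ & $n\log n$ & \cite{DK26}\\
any & as in Theorem~\ref{thm:MO} & $n^{\max(1,p/2)}P(\log n)^2\log(n/\eps)$ & \cite{MO25}\\
any & $0<p<2$, $p_i\ge p$ & $nP\log n$ & Theorem~\ref{thm:main}\\
any & $p\ge2$, $p_i\ge2$ & $n^{p/2}P(\log n)^3$ & Theorem~\ref{thm:main}\\
\hline
\end{tabular}
\end{center}

\section{Preliminaries}\label{sec:prelim}

\subsection{A geometric series}

\begin{fact}\label{fact:sum}
For $0<b<c\le2$ and $\alpha\ge0$,
\[
  \sum_{t\ge0}\tau_t^{-b}\min(\alpha,\tau_t)^c\le3\Bigl(\frac1b+\frac1{c-b}\Bigr)\alpha^{c-b}.
\]
\end{fact}
\begin{proof}[Proof of Fact~\ref{fact:sum}]
The terms with $\tau_t>\alpha$ and the terms with $\tau_t\le\alpha$ form two geometric series. Each has largest term at most $\alpha^{c-b}$, and they decay from that term with ratios $2^{-b}$ and $2^{-(c-b)}$. Finally, $1-2^{-v}\ge v/3$ for $0\le v\le2$.
\end{proof}

\subsection{Probability background}

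The next lemma is the only place where we use the randomness of the sample.

\begin{lemma}\label{lem:pac}
Before sampling, fix $\lambda>0$, a positive probability density $\pi$ on a Euclidean space, and measurable real functions $d_1,\dots,d_m$ on that space. With probability at least $1-\delta$, we have
\[
  \Bigl|\sum_i(\rh_i-\rho_i)\,\E_Q d_i\Bigr|\le\frac\lambda2\sum_i(\rh_i+\rho_i)\,\E_Q d_i^2+\frac{\KL(Q\,\|\,\pi)+\ln(2/\delta)}{\lambda\mt}
\]
simultaneously for all densities $Q$ for which $\KL(Q\,\|\,\pi)$ and all $\E_Qd_i^2$ are finite.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:pac}]
For real $v$ we have $e^{v-v^2/2}\le(1-v+v^2/2)^{-1}\le1+v+v^2/2$. The first step is $1+u\le e^u$, and the second holds because the product of the two quadratics is $1+v^4/4$. Hence, at each point of the space,
\[
  \sum_i\rho_i\,e^{\lambda d_i-\lambda^2d_i^2/2}\le1+\sum_i\rho_i\Bigl(\lambda d_i+\frac{\lambda^2d_i^2}2\Bigr)\le\exp\Bigl(\sum_i\rho_i\Bigl(\lambda d_i+\frac{\lambda^2d_i^2}2\Bigr)\Bigr).
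\]
Since the draws are independent, the function
\[
  G\coloneqq\mt\lambda\sum_i(\rh_i-\rho_i)d_i-\frac{\mt\lambda^2}2\sum_i(\rh_i+\rho_i)d_i^2
\]
satisfies $\E_{\cM}e^G\le1$ at each point. Integrate against $\pi$ and apply Markov's inequality to get $\E_\pi e^G\le2/\delta$ with probability at least $1-\delta/2$. On this event, Jensen's inequality gives, for every $Q$,
\[
  \E_QG-\KL(Q\,\|\,\pi)=\E_Q\ln\bigl(e^G\pi/Q\bigr)\le\ln\E_\pi e^G\le\ln(2/\delta).
\]
Dividing by $\lambda\mt$ gives the claim for one sign. For the other, replace each $d_i$ by $-d_i$.
\end{proof}

\section{Relative entropy estimates}\label{sec:entropy}

In this section and the next, we work under the hypotheses of Theorem~\ref{thm:main}. The case $\mA=0$ is trivial. Otherwise, we delete the zero rows, give probability zero to any group that becomes empty, and restrict $\vx$ to the row space. These steps do not increase $n$, $\kappa$, or $P$. So we may assume that $\mA$ has rank $n$, no zero rows, and no empty groups.

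\subsection{Block Lewis weights}

\begin{lemma}[Change of measure]\label{lem:lewis}
There are an invertible $\mR\in\R^{n\times n}$, a positive distribution $\rho$ on $[m]$, a matrix $\mU\in\R^{k\times n}$ with unit rows $\vu_j$, numbers $\gamma_j>0$, and numbers $\mu_j\ge0$ summing to $1$ on each group, with the following properties. Define
\[
  N_i(\vth)\coloneqq\norm{(\gamma_j\theta_j)_{j\in S_i}}_{p_i}\quad(\vth\in\R^k),\qquad w_j\coloneqq n\rho_i\mu_j\quad(j\in S_i),\qquad\mW\coloneqq\operatorname{diag}(w_j).
\]
Then:
\begin{enumerate}
  \item[(a)] $\norm{\mA_{S_i}\mR\vx}_{p_i}^p=\rho_iN_i(\mU\vx)^p$ for all $\vx$;
  \item[(b)] $\norm{\vth}_{L_{p_i}(S_i,\mu)}\le N_i(\vth)\le\max_{j\in S_i}\abs{\theta_j}$, with equality on the left if $p_i<\infty$;
  \item[(c)] $\mU^\top\mW\mU=\mI_n$.
\end{enumerate}
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:lewis}]
For $\mR\in\R^{n\times n}$, let
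\[
  \beta_i(\mR)\coloneqq\bigl\lVert(\norm{\mR^\top\va_j}_2)_{j\in S_i}\bigr\rVert_{p_i},\qquad\Phi(\mR)\coloneqq\Bigl(\sum_i\beta_i(\mR)^p\Bigr)^{1/p}.
\]
The function $\Phi$ is continuous, homogeneous of degree one, and positive away from $0$. So $\{\Phi=1\}$ is compact, and $\abs{\det\mR}$ attains its maximum on this set at an invertible $\mR$. For $j\in S_i$, put
\[
  \rho_i\coloneqq\beta_i(\mR)^p,\qquad\vu_j\coloneqq\frac{\mR^\top\va_j}{\norm{\mR^\top\va_j}_2},\qquad\gamma_j\coloneqq\frac{\norm{\mR^\top\va_j}_2}{\beta_i(\mR)} .
\]
Then (a) holds, and $\norm{(\gamma_j)_{j\in S_i}}_{p_i}=1$. Call $\mu$ \textit{admissible} if $\mu_j=\gamma_j^{p_i}$ on each group with $p_i<\infty$, and $\mu$ is a probability measure supported on $\{j\in S_i:\gamma_j=1\}$ on each group with $p_i=\infty$. Every admissible $\mu$ satisfies (b). The matrices
\[
  \mM(\mu)\coloneqq\sum_i\sum_{j\in S_i}\rho_i\mu_j\vu_j\vu_j^\top,\qquad\mu\text{ admissible},
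\]
form a compact convex set, which is a single point if all $p_i$ are finite. For (c), we show that this set contains $\mI_n/n$.

Let $\mH$ be symmetric and let $t\downarrow0$. Replacing $\mR$ by $\mR(\mI_n+t\mH)$ multiplies $\norm{\mR^\top\va_j}_2$ by $1+t\,\vu_j^\top\mH\vu_j+o(t)$. It therefore multiplies $\beta_i$ by $1+t\max_\mu\sum_{j\in S_i}\mu_j\vu_j^\top\mH\vu_j+o(t)$. By homogeneity and the maximality of $\mR$,
\[
  1+t\max_\mu\ip{\mH,\mM(\mu)}+o(t)=\Phi\bigl(\mR(\mI_n+t\mH)\bigr)\ge\det(\mI_n+t\mH)^{1/n}=1+t\ip{\mH,\mI_n/n}+o(t).
\]
So no $\mH$ strictly separates $\mI_n/n$ from the set, and (c) follows.
\end{proof}

Fix these objects, and note that $\sum_jw_j=n$. By (a), the objective and its sampled version, evaluated at $\mR\vx$, are
\[
  F(\vx)\coloneqq\sum_i\rho_iN_i(\vz)^p\quad\text{and}\quad\Fh(\vx)\coloneqq\sum_i\rh_iN_i(\vz)^p,\qquad\text{where }\vz\coloneqq\mU\vx .
\]
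By (c), every nonzero $\vx$ has a multiple in
\[
  K\coloneqq\Bigl\{\vx\in\R^n:\sum_jw_j\abs{z_j}^q=1\Bigr\}.
\]
So \eqref{eq:goal} is equivalent to $\abs{\Fh-F}\le\eps F$ on $K$. Every $\vx\in K$ satisfies
\begin{equation}\label{eq:K}
  \max_j\abs{z_j}\le1\qquad\text{and}\qquad F(\vx)\ge1/D .
\end{equation}
For the first claim, we have $\abs{z_j}\le\norm{\vx}_2$, so (c) gives $\norm{\vx}_2^2=\sum_jw_jz_j^2\le\norm{\vx}_2^{2-q}$ and hence $\norm{\vx}_2\le1$. For the second, use (b) with $q\le p_i$, and then $q\le p$:
\[
  \frac1n=\sum_i\rho_i\sum_{j\in S_i}\mu_j\abs{z_j}^q\le\sum_i\rho_iN_i(\vz)^q\le F(\vx)^{q/p}.
\]

\subsection{Thresholding noisy observations}

Let $\eta_\tau(v)\coloneqq\operatorname{sign}(v)(\abs v-\tau)_+$ be the soft threshold. Given $\vy_1,\vy_2,\ldots\in\R^n$, define vectors $\vth^t\in\R^k$ by
\[
  \vth^0\coloneqq0,\qquad\theta^t_j\coloneqq\eta_{\tau_t}(\ip{\vu_j,\vy_t})\quad(t\ge1).
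\]
These are fixed functions of the $\vy_t$. The point $\vx\in K$ enters only through the law of the $\vy_t$. With independent standard Gaussian vectors $\vg_t\in\R^n$, we take
\[
  \vy_t\coloneqq\vx+\frac{\tau_t}{\ell}\,\vg_t,\qquad\text{where}\quad r\coloneqq2P+2p,\quad\ell\coloneqq\sqrt{\frac rs\ln(3D)} .
\]
Note that $2\le r\le\ell^2\lesssim P\log(2n)$. We write $\E_{\vx}$ for expectation under this law, and $Q_{\vx,t}$ for the density of $(\vy_1,\dots,\vy_t)$. To record how far the noise exceeds the threshold, put $\vxi^0\coloneqq0$ and $\xi^t_j\coloneqq(\abs{\ip{\vu_j,\vg_t}}/\ell-1)_+$ for $t\ge1$.

\begin{lemma}\label{lem:thr}
For all $\vx\in K$, $t\ge0$, and $j\in[k]$,
\begin{equation}\label{eq:thr}
  \abs{\theta^t_j-z_j}\le2\min(\abs{z_j},\tau_t)+\tau_t\xi^t_j .
\end{equation}
Moreover, if $X$ is any of the variables $\xi^t_j$ or $N_i(\vxi^t)$, then
\begin{equation}\label{eq:mom}
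  \E X^b\le4^b/D\qquad\text{for }2s\le b\le r .
\end{equation}
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:thr}]
For $t=0$ we only need $\abs{z_j}\le1$, so let $t\ge1$. If $\abs v\le\tau_t$, then $\eta_{\tau_t}(z_j+v)$ lies between $0$ and $z_j$, and within $2\tau_t$ of $z_j$. The noise $\ip{\vu_j,\vy_t}-z_j$ is within $\tau_t\xi^t_j$ of such a $v$, and $\eta_{\tau_t}$ is $1$-Lipschitz. This proves \eqref{eq:thr}.

Since $r\le\ell^2$, we have $v_+^r\le e^{\ell^2v}$ for all real $v$. The variable $g=\ip{\vu_j,\vg_t}$ is a standard Gaussian, so
\[
  \E(\xi^t_j)^r\le\E e^{\ell\abs g-\ell^2}\le2e^{-\ell^2/2}.
\]
Now use Lemma~\ref{lem:lewis}(b). If $p_i\le r$, then $N_i(\vxi^t)^r\le\sum_{j\in S_i}\mu_j(\xi^t_j)^r$. If $p_i>r$, then $\abs{S_i}\le2^r$ by the definition of $P$, and $N_i(\vxi^t)^r\le\sum_{j\in S_i}(\xi^t_j)^r$. In all cases,
\[
  \E X^r\le2^{r+1}e^{-\ell^2/2}\le\bigl(4D^{-1/(2s)}\bigr)^r .
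\]
Jensen's inequality gives $\E X^b\le4^bD^{-b/(2s)}\le4^b/D$.
\end{proof}

\subsection{Predicting each scale from the previous one}

\begin{lemma}\label{lem:kl}
There are positive densities $\pi_t$ on $(\R^n)^t$, not depending on $\vx$, such that
\[
  \sum_{t\ge1}\tau_t^q\,\KL(Q_{\vx,t}\,\|\,\pi_t)\lesssim\kappa\ell^2\qquad\text{for all }\vx\in K .
\]
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:kl}]
Define $\pi_t$ sequentially: for $0\le h<t$, given $\vy_1,\dots,\vy_h$, let $\vy_{h+1}$ be Gaussian with mean $\mU^\top\mW\vth^h$ and covariance $(\tau_{h+1}/\ell)^2\mI_n$. Under $Q_{\vx,t}$, the conditional law of $\vy_{h+1}$ is Gaussian with mean $\vx$ and the same covariance. The relative entropy between two Gaussians of covariance $\sigma^2\mI_n$ is the squared distance between their means divided by $2\sigma^2$. By the chain rule,
\[
  \KL(Q_{\vx,t}\,\|\,\pi_t)=2\ell^2\sum_{h=0}^{t-1}\tau_h^{-2}\,\E_{\vx}\norm{\mU^\top\mW\vth^h-\vx}_2^2 .
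\]
By Lemma~\ref{lem:lewis}(c), we have $\vx=\mU^\top\mW\vz$, and $\mU^\top\mW^{1/2}$ has operator norm $1$. Using \eqref{eq:thr}, then \eqref{eq:mom} with $b=2$, and $\sum_jw_j=n\le D$, we get
\[
  \E_{\vx}\norm{\mU^\top\mW\vth^h-\vx}_2^2\le\sum_jw_j\,\E_{\vx}(\theta^h_j-z_j)^2\lesssim\sum_jw_j\min(\abs{z_j},\tau_h)^2+\tau_h^2 .
\]
Exchange the sums over $t$ and $h$, using $\sum_{t>h}\tau_t^q\lesssim\tau_h^q$. Fact~\ref{fact:sum} with $(b,c)=(2-q,2)$ then gives
\begin{align*}
  \sum_{t\ge1}\tau_t^q\,\KL(Q_{\vx,t}\,\|\,\pi_t)
  &\lesssim\ell^2\sum_jw_j\sum_{h\ge0}\tau_h^{q-2}\min(\abs{z_j},\tau_h)^2+\ell^2\sum_{h\ge0}\tau_h^q\\
  &\lesssim\kappa\ell^2\sum_jw_j\abs{z_j}^q+\ell^2\lesssim\kappa\ell^2 .\qedhere
\end{align*}
\end{proof}

\section{Concentration analysis}\label{sec:conc}

We now prove Theorem~\ref{thm:main}. Lemma~\ref{lem:kl} controls the last term in Lemma~\ref{lem:pac}, and it remains to control the second moments.

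\begin{lemma}\label{lem:var}
For all $\vx\in K$ and $i\in[m]$,
\[
  \sum_{t\ge0}\tau_t^{-q}\,\E_{\vx}\bigl(N_i(\vth^t)^p-N_i(\vz)^p\bigr)^2\lesssim\kappa\bigl(N_i(\vz)^p+1/D\bigr).
\]
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:var}]
Write $\alpha\coloneqq N_i(\vz)$, $\Delta\coloneqq N_i(\vth^t-\vz)$, and $X\coloneqq N_i(\vxi^t)$. The function $N_i$ is increasing in the absolute values of the coordinates and is at most their maximum. In particular $\alpha\le1$, by \eqref{eq:K}. Also, $N_i^s$ is subadditive because $s\le\min(1,p_i)$. These properties and \eqref{eq:thr} give
\[
  \abs{N_i(\vth^t)^s-\alpha^s}\le\Delta^s\le2^s\min(\alpha,\tau_t)^s+\tau_t^sX^s .
\]
Since $p/s\ge1$, the mean value theorem gives $\abs{u^{p/s}-v^{p/s}}\lesssim\abs{u-v}\,v^{p/s-1}+\abs{u-v}^{p/s}$ for $u,v\ge0$. As $\alpha,\tau_t\le1$, it follows that
\[
  \abs{N_i(\vth^t)^p-\alpha^p}\lesssim\Delta^s\alpha^{p-s}+\Delta^p\lesssim\min(\alpha,\tau_t)^s\alpha^{p-s}+\tau_t^s(X^s+X^p).
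\]
Square this and apply \eqref{eq:mom} with $b=2s$ and $b=2p$:
\[
  \E_{\vx}\bigl(N_i(\vth^t)^p-\alpha^p\bigr)^2\lesssim\min(\alpha,\tau_t)^{2s}\alpha^{2p-2s}+\tau_t^{2s}/D .
\]
Multiply by $\tau_t^{-q}$ and sum over $t$, applying Fact~\ref{fact:sum} with $(b,c)=(q,2s)$ at the points $\alpha$ and $1$. By \eqref{eq:params}, the result is $\lesssim\kappa(\alpha^{2p-q}+1/D)$. Finally, $\alpha^{2p-q}\le\alpha^p$ because $q\le p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $t\ge1$, let $d_{i,t}\coloneqq N_i(\vth^t)^p-N_i(\vth^{t-1})^p$. This is a function of $(\vy_1,\dots,\vy_t)$ that depends on neither $\vx$ nor the sample. For $\vx\in K$, Lemma~\ref{lem:var} shows that $\E_{\vx}N_i(\vth^t)^p\to N_i(\vz)^p$, and we have $N_i(\vth^0)=0$. Together with $(u-v)^2\le2u^2+2v^2$ and $1/D\le F(\vx)$, the lemma therefore gives
\begin{equation}\label{eq:chain}
  \sum_{t\ge1}\E_{\vx}d_{i,t}=N_i(\vz)^p,\qquad\sum_{t\ge1}\tau_t^{-q}\,\E_{\vx}d_{i,t}^2\lesssim\kappa\bigl(N_i(\vz)^p+F(\vx)\bigr).
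\end{equation}

Fix $\lambda>0$. For each $t\ge1$, apply Lemma~\ref{lem:pac} to $\pi_t$ and $d_{1,t},\dots,d_{m,t}$, with parameter $\lambda\tau_t^{-q}$ and failure probability $2^{-t}\delta$. With probability at least $1-\delta$, all of the conclusions hold. On this event, take any $\vx\in K$, choose $Q=Q_{\vx,t}$ in the $t$th conclusion, and sum over $t$. By the first part of \eqref{eq:chain},
\[
  \abs{\Fh(\vx)-F(\vx)}\le\frac\lambda2\sum_i(\rh_i+\rho_i)\sum_{t\ge1}\tau_t^{-q}\,\E_{\vx}d_{i,t}^2+\frac1{\lambda\mt}\sum_{t\ge1}\tau_t^q\Bigl(\KL(Q_{\vx,t}\,\|\,\pi_t)+\ln\frac{2^{t+1}}\delta\Bigr).
\]
Bound the first term by the second part of \eqref{eq:chain}. For the second term, use Lemma~\ref{lem:kl}, the estimate $\sum_t\tau_t^q\ln(2^{t+1}/\delta)\lesssim\log(1/\delta)$, and $1\le DF(\vx)$. We find that, for some $C$ depending only on $p$,
\[
  \abs{\Fh-F}\le C\lambda\kappa\,(\Fh+F)+\frac{CD\,(\kappa\ell^2+\log(1/\delta))}{\lambda\mt}\,F\qquad\text{on }K .
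\]
Take $\lambda=\eps/(4C\kappa)$. Since $D\lesssim n^{\max(1,p/2)}$ and $\ell^2\lesssim P\log(2n)$, a large enough $C_p$ in the theorem ensures $\mt\ge16C^2\eps^{-2}D\kappa(\kappa\ell^2+\log(1/\delta))$. Then, on $K$,
\[
  \abs{\Fh-F}\le\frac\eps4(\Fh+2F)\le\frac14\abs{\Fh-F}+\frac{3\eps}4F .
\]
Hence $\abs{\Fh-F}\le\eps F$ on $K$, which is \eqref{eq:goal}.
\end{proof}

\section{Application to block norm sampling (Proof of Theorem~\ref{thm:MO})}\label{sec:app}

\begin{proof}[Proof of Theorem~\ref{thm:MO}]
In each of the three cases we have $p>0$ and $p_i\ge\min(p,2)$ for all $i$, so Theorem~\ref{thm:main} applies. Since $n\ge2$ and $\eps\le1$, we have $\kappa\le\log(2n)\le2\log n\le2\log(n/\eps)$. Each of $P$, $\log n$, and $\log(1/\delta)$ is at least $1$, so
\[
  \kappa\bigl(\kappa P\log(2n)+\log(1/\delta)\bigr)\le10\log(1/\delta)(\log n)^2\log(n/\eps)\,P .
\]
Thus, after adjusting $C_p$, every $\mt$ allowed in Theorem~\ref{thm:MO} is allowed in Theorem~\ref{thm:main}.
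\end{proof}

\end{document}
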